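\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\bm{\mathbf{m}}
\def\ba{\mathbf{a}}
\def\oR{\overline{R}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ee}{e}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[On the volume of a graded sequence of ideals]
{On the volume of a graded sequence of ideals: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Musta\c{t}\v{a}'s theorem that a graded
sequence of zero-dimensional ideals in a regular local ring has volume
equal to its multiplicity, and of his criterion for this number to be
positive. The proof is a count of lengths in the ring itself, and
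does not need a coefficient field. The same count gives a proof,
without Okounkov bodies, of Cutkosky's extension of the equality to
singular rings.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a regular local ring $(R,\bm)$ of dimension $n\geq 1$.
Ideals $\ba_m\subseteq R$, indexed by $m\in\NN$, form a graded
sequence $\ba_{\bullet}$ when $\ba_p\ba_q\subseteq\ba_{p+q}$ for all
$p$ and $q$. Powers of an ideal, valuation ideals and base ideals of
the multiples of a line bundle all give such sequences. When every
$\ba_m$ has finite colength, Ein, Lazarsfeld and Smith \cite{els}
measure the growth of $\ba_{\bullet}$ by its volume and by its
multiplicity:
$$\vol(\ba_{\bullet})=\limsup_{m\to\infty}
\frac{n!\,\ell(R/\ba_m)}{m^n},\qquad
\ee(\ba_{\bullet})=\lim_{m\to\infty}\frac{\ee(\ba_m)}{m^n}.$$
They proved that these agree in characteristic zero, under a hypothesis
on the asymptotic multiplier ideals of $\ba_{\bullet}$.
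Musta\c{t}\v{a} \cite[Theorem~1.7]{mustata} showed that they always
agree if $R$ contains a field, and that they are positive exactly when
the order of $\ba_m$ grows linearly with $m$. His proof degenerates
$\ba_{\bullet}$ to monomial ideals, and then uses Newton polyhedra,
multiplier ideals and Teissier's inequality. Later proofs, valid in
greater generality, rest on valuations and convex geometry; see
\cite{lm}, \cite{kk}, \cite{cut1}, \cite{cut2}, \cite{cut3} and
\cite{dm}.

Our purpose is to prove both of Musta\c{t}\v{a}'s assertions, for every
regular local ring, by counting lengths. Apart from the definition of
the Hilbert--Samuel multiplicity, we use two textbook facts: $R/xR$ is
regular for $x\in\bm\setminus\bm^2$, and ${\rm gr}_{\bm}(R)$ is a
polynomial ring.

\bigskip

Here is the idea. The inequality
$\vol(\ba_{\bullet})\leq\ee(\ba_{\bullet})$ is easy. The opposite one
holds term by term, since every ideal $I$ of finite colength satisfies
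\begin{equation}\label{powers}
\ell(R/I^k)\leq k^n\,\ell(R/I)\qquad\text{for all }k\geq 1,
\end{equation}
and therefore $\ee(I)\leq n!\,\ell(R/I)$. The inequality
(\ref{powers}) follows by induction on $n$ from the inclusion
$(I:x^i)^k\subseteq(I^k:x^{ki})$. For the positivity criterion, we note
that one element of small order in $\ba_p$ forces the colength of
$\ba_p$ to be small.

These ingredients have a history. The bound
$\ee(I)\leq n!\,\ell(R/I)$ is the regular case of Lech's inequality
\cite[Theorem~3]{lech}. For rings essentially of finite type over a
field, (\ref{powers}) is contained in de Fernex's appendix to
\cite{kn}. The work closest to ours is that of de Fernex and
Musta\c{t}\v{a} \cite[\S 3]{dfm}, who use (\ref{powers}) on a smooth
variety to write the volume as an infimum of normalized colengths;
the idea of applying (\ref{powers}) to graded sequences is already
there. Both papers obtain the inequality by reducing to a polynomial
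ring, passing to initial ideals, and comparing Euclidean volumes. We
replace these three steps by a computation with colon ideals, which is
an iterated form of the one in the basic lemma of Huneke, Smirnov and
Validashti \cite[\S 2]{hsv}. What we add is the observation that this
computation suffices. Our proof involves no change to a polynomial ring,
no monomial order, no convex body and no lemma on subadditive sequences,
and the existence of both limits comes out of it.

\smallskip

The paper is organized as follows. In \S 1 we state the theorem and
derive it from (\ref{powers}), which is proved in \S 2. These two
sections make up the whole proof. In \S 3 we show that the same
induction gives Cutkosky's theorem for singular rings.

\section{Comparing volume and multiplicity}

All rings are Noetherian. An ideal is called zero-dimensional if it
has finite colength; the unit ideal is allowed. For such an ideal $I$
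in a local ring $R$ of dimension $n\geq 1$, the Hilbert--Samuel
multiplicity is
$$\ee(I)=\lim_{k\to\infty}\frac{n!\,\ell(R/I^k)}{k^n},$$
which is zero for the unit ideal. We write $[t]$ for the integral part
of a real number $t$.

\begin{theorem}\label{main}
Suppose that $(R,\bm)$ is a regular local ring of dimension $n\geq 1$,
and that $\ba_{\bullet}$ is a graded sequence of zero-dimensional
ideals in $R$.
\begin{enumerate}
\item The sequences $n!\,\ell(R/\ba_m)/m^n$ and $\ee(\ba_m)/m^n$ both
converge to $E:=\inf_{p\geq 1}\ee(\ba_p)/p^n$. In particular,
$\vol(\ba_{\bullet})=\ee(\ba_{\bullet})$.
\item The volume is positive if and only if, for some integer
$q\geq 1$, we have $\ba_p\subseteq\bm^{[p/q]}$ for every $p\in\NN$.
\end{enumerate}
\end{theorem}

We begin with the easy inequality. The argument is that of
\cite[Lemma~1.10]{mustata}, and it does not use regularity.

\begin{lemma}\label{easy}
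Let $\ba_{\bullet}$ be a graded sequence of zero-dimensional ideals in
a local ring $R$ of dimension $n\geq 1$. For every $p\geq 1$,
$$\limsup_{m\to\infty}\frac{n!\,\ell(R/\ba_m)}{m^n}
\leq\frac{\ee(\ba_p)}{p^n}.$$
\end{lemma}

\begin{proof}
Write $m=kp+s$ with $1\leq s\leq p$, so that
$\ba_p^k\ba_s\subseteq\ba_m$. If $\ba_p=R$, this shows that
$\ell(R/\ba_m)$ is bounded, and the left side is zero. Otherwise,
choose $t$ with $\ba_p^t\subseteq\ba_1\cap\dots\cap\ba_p$. Then
$\ell(R/\ba_m)\leq\ell(R/\ba_p^{k+t})$, and the assertion follows
because $(k+t)/m\to 1/p$.
\end{proof}

The other inequality comes from the following statement, whose proof
is given in \S 2.

\begin{proposition}\label{key}
If $I$ is a zero-dimensional ideal in a regular local ring $R$ of
dimension $n\geq 0$, then $\ell(R/I^k)\leq k^n\,\ell(R/I)$ for every
$k\geq 1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
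Apply Proposition~\ref{key} to $\ba_m$ and let $k\to\infty$. This gives
$\ee(\ba_m)\leq n!\,\ell(R/\ba_m)$, hence
\begin{equation}\label{squeeze}
E\leq\frac{\ee(\ba_m)}{m^n}\leq\frac{n!\,\ell(R/\ba_m)}{m^n}
\qquad\text{for all }m\geq 1.
\end{equation}
By Lemma~\ref{easy}, the upper limit of the right side is at most $E$.
This proves the first assertion.

We turn to the second. If $\ba_p\subseteq\bm^{[p/q]}$ for all $p$, then
$\ee(\ba_p)\geq[p/q]^n$, and so $E\geq q^{-n}>0$.

Conversely, assume that $E>0$, and choose $r\geq 1$ with
$\bm^r\subseteq\ba_1$. Given $p\geq 1$, put $N=rp$, so that
$\bm^N\subseteq\ba_p$. Let $d\leq N$ be the largest integer with
$\ba_p\subseteq\bm^d$, and pick $f\in\ba_p\setminus\bm^{d+1}$. As
${\rm gr}_{\bm}(R)$ is a domain, multiplication by $f$ embeds
$R/\bm^{N-d}$ in $\ba_p/\bm^N$. Therefore
$$\ell(R/\ba_p)\leq\ell(R/\bm^N)-\ell(R/\bm^{N-d})
=\sum_{i=N-d}^{N-1}\ell(\bm^i/\bm^{i+1})\leq dN^{n-1},$$
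since there are at most $(i+1)^{n-1}$ monomials of degree $i$ in $n$
variables. Together with (\ref{squeeze}), this gives
$Ep^n\leq n!\,d\,(rp)^{n-1}$. Thus any integer $q\geq n!\,r^{n-1}/E$
satisfies $d\geq p/q$, and hence $\ba_p\subseteq\bm^{[p/q]}$, for all
$p\geq 1$. For $p=0$ the inclusion is trivial.
\end{proof}

\section{Colengths of the powers of an ideal}

In this section we prove Proposition~\ref{key}, by cutting an ideal
into slices along a hypersurface. Let $(R,\bm)$ be any local ring, fix
$x\in\bm$, and put $\oR=R/xR$. For a zero-dimensional ideal $I$ of $R$
and $i\geq 0$, we denote by $I_i$ the image of $(I:x^i)$ in $\oR$.
It is a zero-dimensional ideal, equal to $\oR$ as soon as $x^i\in I$.
In particular, the sums below are finite.

\begin{lemma}\label{slices}
For every $k\geq 1$, we have
$$\ell(R/I)=\sum_{i\geq 0}\ell(\oR/I_i)\qquad\text{and}\qquad
\ell(R/I^k)\leq k\sum_{i\geq 0}\ell\bigl(\oR/(I_i)^k\bigr).$$
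\end{lemma}

\begin{proof}
The equality is obtained by adding up lengths in the exact sequences
$$0\longrightarrow R/(I:x^{i+1})\overset{x}{\longrightarrow}
R/(I:x^i)\longrightarrow\oR/I_i\longrightarrow 0.$$
If $ki\leq j<k(i+1)$, then $(I:x^i)^k\subseteq(I^k:x^j)$, so
$(I_i)^k\subseteq(I^k)_j$. There are $k$ such values of $j$ for each
$i$. The equality, applied to $I^k$, now gives
$$\ell(R/I^k)=\sum_{j\geq 0}\ell\bigl(\oR/(I^k)_j\bigr)
\leq k\sum_{i\geq 0}\ell\bigl(\oR/(I_i)^k\bigr).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We use induction on $n$. If $n=0$, then $R$ is a field and $I^k=I$.
If $n\geq 1$, take $x\in\bm\setminus\bm^2$, so that $\oR$ is regular
of dimension $n-1$. By Lemma~\ref{slices} and induction,
$$\ell(R/I^k)\leq k\sum_{i\geq 0}\ell\bigl(\oR/(I_i)^k\bigr)
\leq k^n\sum_{i\geq 0}\ell(\oR/I_i)=k^n\,\ell(R/I).\qedhere$$
\end{proof}

The proof of Theorem~\ref{main} is now complete.

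\section{The case of singular rings}

Nothing in this section is needed for Theorem~\ref{main}. We include it
to show that the method reaches the generality previously obtained with
Okounkov bodies. Let $(R,\bm)$ be a local ring of dimension $n\geq 1$
whose completion satisfies
\begin{equation}\tag{$\star$}
\widehat{R}_P\text{ is a field for every prime $P$ of $\widehat{R}$
with }\dim(\widehat{R}/P)=n.
\end{equation}
Equivalently, the nilradical of $\widehat{R}$ has dimension less than
$n$. The inequality $\ee(I)\leq n!\,\ell(R/I)$ may now fail, but only
by a term of lower order.

Besides the basic properties of Hilbert--Samuel polynomials, we use two
known results. First, the normalization of a complete local domain $A$
is a finite $A$-module and a complete local domain
\cite[\S 4.3]{sh}. Second, a catenary normal local domain $(A,\bm_A)$
of positive dimension has a nonzero element $x\in\bm_A$ such that
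$A/xA$ is reduced \cite{stacks}. Complete local rings are catenary.

\begin{proposition}\label{error}
If $R$ satisfies $(\star)$, there is a constant $C$ such that
$$\ee(I)\leq n!\,\ell(R/I)+CN^{n-1}$$
for every $N\geq 1$ and every ideal $I$ containing $\bm^N$.
\end{proposition}

\begin{proof}
Completion changes neither colengths nor multiplicities, so we assume
that $R$ is complete. We argue by induction on $n$.

Suppose first that $R$ is a normal domain. If $n=1$, it is a discrete
valuation ring and $\ee(I)=\ell(R/I)$. If $n\geq 2$, choose a nonzero
$x\in\bm$ such that $\oR=R/xR$ is reduced. By induction, the
proposition holds for $\oR$, with some constant $\overline{C}$. Each
$I_i$ contains $\bm^N\oR$, and $I_i=\oR$ for $i\geq N$. Multiply the
inequality in Lemma~\ref{slices} by $n!/k^n$ and let $k\to\infty$.
We obtain
\begin{align*}
\ee(I)\leq n\sum_{i=0}^{N-1}\ee(I_i)
&\leq n\sum_{i=0}^{N-1}
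\Bigl((n-1)!\,\ell(\oR/I_i)+\overline{C}N^{n-2}\Bigr)\\
&=n!\,\ell(R/I)+n\overline{C}N^{n-1}.
\end{align*}

In general, let $P_1,\dots,P_s$ be the primes with $\dim(R/P_j)=n$.
Let $(S_j,\bm_j)$ be the normalization of $R/P_j$, let $d_j$ be the
degree of $S_j/\bm_j$ over $R/\bm$, and put $S=\prod_jS_j$. By
$(\star)$, the finite map $R\to S$ becomes an isomorphism after
localizing at any $P_j$. Hence its kernel and its cokernel $T$ have
dimension less than $n$, and additivity of multiplicities gives
$\ee(I)=\sum_jd_j\ee(IS_j)$.

Choose $c\geq 1$ such that $\bm_j^c\subseteq\bm S_j$ for all $j$. Then
$\bm_j^{cN}\subseteq IS_j$, and the normal case gives a constant $C_1$,
independent of $I$ and $N$, such that
\begin{align*}
\ee(I)&\leq n!\sum_jd_j\,\ell_{S_j}(S_j/IS_j)+C_1N^{n-1}\\
&=n!\,\ell_R(S/IS)+C_1N^{n-1}.
\end{align*}
Finally, the exact sequence $R/I\to S/IS\to T/IT\to 0$ shows that
$$\ell_R(S/IS)\leq\ell(R/I)+\ell(T/\bm^NT).$$
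Since $\dim(T)<n$, the last term is at most a constant times $N^{n-1}$.
\end{proof}

\begin{corollary}[Cutkosky \cite{cut2}, \cite{cut3}]
The first assertion of Theorem~\ref{main} holds in every local ring of
dimension $n\geq 1$ that satisfies $(\star)$.
\end{corollary}

\begin{proof}
Choose $r\geq 1$ with $\bm^r\subseteq\ba_1$. Since
$\bm^{rm}\subseteq\ba_m$, Proposition~\ref{error} gives
$$E\leq\frac{\ee(\ba_m)}{m^n}\leq
\frac{n!\,\ell(R/\ba_m)}{m^n}+\frac{Cr^{n-1}}{m}.$$
By Lemma~\ref{easy}, the upper limit of the right side is at most $E$.
Hence both sequences converge to $E$.
\end{proof}

\begin{remark}
Proposition~\ref{error} is one of several asymptotic forms of Lech's
inequality. Blum and Liu \cite[Lemma~13]{bl} compare the multiplicity
and the colength of ideals lying between two high powers of $\bm$.
Bounds of the form $\ee(I)\leq(1+\epsilon)\,n!\,\ell(R/I)$ for deep
ideals, or for ideals of large colength, are studied in \cite{hmqs}
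and, by means of Bertini flags, in \cite{cl}.
\end{remark}

\begin{thebibliography}{HMQS}

\bibitem[BL]{bl}
H.~Blum and Y.~Liu, The normalized volume of a singularity is lower
semicontinuous, J. Eur. Math. Soc. \textbf{23} (2021), 1225--1256.

\bibitem[CL]{cl}
H.-G.~Chen and F.~Liu, Asymptotic Lech bounds and Bertini flags,
arXiv:2610.17784.

\bibitem[Cu1]{cut1}
S.~D.~Cutkosky, Multiplicities associated to graded families of ideals,
Algebra Number Theory \textbf{7} (2013), 2059--2083.

\bibitem[Cu2]{cut2}
S.~D.~Cutkosky, Asymptotic multiplicities of graded families of ideals
and linear series, Adv. Math. \textbf{264} (2014), 55--113.

\bibitem[Cu3]{cut3}
S.~D.~Cutkosky, A general volume $=$ multiplicity formula, Acta Math.
Vietnam. \textbf{40} (2015), 139--147.

\bibitem[DM]{dm}
S.~Das and C.~Meng, Asymptotic colengths for families of ideals: an
analytic approach, arXiv:2410.11991.

\bibitem[dFM]{dfm}
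T.~de Fernex and M.~Musta\c{t}\v{a}, The volume of a set of arcs on a
variety, arXiv:1506.06424.

\bibitem[ELS]{els}
L.~Ein, R.~Lazarsfeld and K.~E.~Smith, Uniform approximation of
Abhyankar valuation ideals in smooth function fields, Amer. J. Math.
\textbf{125} (2003), 409--440.

\bibitem[HMQS]{hmqs}
C.~Huneke, L.~Ma, P.~H.~Quy and I.~Smirnov, Asymptotic Lech's
inequality, arXiv:1907.08344.

\bibitem[HSV]{hsv}
C.~Huneke, I.~Smirnov and J.~Validashti, A generalization of an
inequality of Lech relating multiplicity and colength,
arXiv:1711.06951.

\bibitem[KK]{kk}
K.~Kaveh and A.~Khovanskii, Convex bodies and multiplicities of ideals,
Proc. Steklov Inst. Math. \textbf{286} (2014), 268--284.

\bibitem[KN]{kn}
J.~Koll\'ar and A.~N\'emethi, Durfee's conjecture on the signature of
smoothings of surface singularities, with an appendix by T.~de Fernex,
arXiv:1411.1039.

\bibitem[LM]{lm}
R.~Lazarsfeld and M.~Musta\c{t}\v{a}, Convex bodies associated to
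linear series, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009),
783--835.

\bibitem[Le]{lech}
C.~Lech, Note on multiplicities of ideals, Ark. Mat. \textbf{4} (1960),
63--86.

\bibitem[Mu]{mustata}
M.~Musta\c{t}\v{a}, On multiplicities of graded sequences of ideals,
J. Algebra \textbf{256} (2002), 229--249.

\bibitem[St]{stacks}
The Stacks Project Authors, \emph{The Stacks Project}, chapter ``More
on Algebra'', section ``Principal radical ideals''.

\bibitem[SH]{sh}
I.~Swanson and C.~Huneke, \emph{Integral Closure of Ideals, Rings, and
Modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge Univ.
Press, 2006.

\end{thebibliography}

\end{document}
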